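\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[text={16.1cm,24cm},centering]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\DeclareMathOperator{\twist}{Tw}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tl}{\mathbf{t}}
\newcommand{\sm}{\smallsetminus}

\begin{document}
\title{Domino tilings of three-dimensional cylinders:\\ classification of regular disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A balanced quadriculated disk $\D$ is \emph{regular} if, up to the addition of vertical floors, the twist is the only flip invariant of domino tilings of $\D\times[0,N]$.
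We determine all regular disks, in terms of the pieces left by removing a unit square, a domino or a $2\times2$ square.
In particular, every nontrivial balanced disk without bottlenecks is regular, as conjectured by Saldanha; this was known for hamiltonian disks.
We also prove that the even domino group of a disk either maps onto a free group of rank two or is free abelian, and we find its rank in the second case.
\end{abstract}

\section{Introduction}

Domino tilings of planar regions are well understood.
They can be counted by the method of Kasteleyn~\cite{Kas61}, and they are related to each other by a simple local move, the \emph{flip}, which replaces two parallel dominoes lying side by side with the other pair covering the same place.
Indeed, by a theorem of Thurston~\cite{Thu90}, flips connect all tilings of a \emph{quadriculated disk}, that is, a finite union of unit squares of the grid which is homeomorphic to a closed disk.

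In dimension three, where a domino is a $2\times1\times1$ brick, flips no longer suffice.
Milet and Saldanha~\cite{MS18} found an integer flip invariant, the \emph{twist}.
Freire, Klivans, Milet and Saldanha~\cite{FKMS22} showed that the twist and a homology class, the flux, classify tilings up to flips and refinements.

We work with \emph{cylinders} $\R_N=\D\times[0,N]$ over a quadriculated disk $\D$.
We always assume that $\D$ is \emph{balanced} (the checkerboard coloring gives it $n$ white and $n$ black squares) and \emph{nontrivial} (some square has at least three neighbors).
Thus $|\D|=2n\ge6$.
We write $\tl_1\approx\tl_2$ for tilings joined by flips.
We write $\tl_1\sim\tl_2$ if they can be joined by flips after an even number of floors of vertical dominoes is placed on top of each.
Under stacking, the $\sim$-classes of tilings of even height form the \emph{even domino group} $G_\D^+$ of Saldanha~\cite{Sal22}.
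The disk $\D$ is \emph{regular} if $\twist(\tl_1)=\twist(\tl_2)$ implies $\tl_1\sim\tl_2$ for all $N$ and all tilings $\tl_1,\tl_2$ of $\R_N$.
At the other extreme, $\D$ is \emph{strongly irregular} if $G_\D^+$ maps onto the free group $F_2$.

Saldanha~\cite{Sal22} proved that balanced rectangles with both sides at least three are regular, and conjectured that only a narrow bottleneck can make a disk irregular.
De Marreiros~\cite{Mar24} proved that a disk is regular if it has a hamiltonian cycle and no domino disconnects it, and extended this to hamiltonian disks obtained from such a disk by attaching small pieces.
In~\cite{Mar23}, the same author constructed families of strongly irregular disks, and one family with $G_\D^+\cong\Z^2$.
The survey of Klivans and Saldanha~\cite{KS25} lists the general case as open, and notes that the known proofs need an extra assumption such as a hamiltonian path or cycle.
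Our first result removes that assumption.

\begin{theorem}\label{thm:free}
Let $\D$ be a nontrivial balanced quadriculated disk.
If no domino disconnects $\D$ then $\D$ is regular.
\end{theorem}

Our second result applies to every disk.
Connectedness always refers to adjacency of squares along sides.
A \emph{face} is a $2\times2$ square contained in $\D$.
A \emph{fork} is a unit square $s$ such that $\D\sm s$ has exactly three components, two of which are single squares.
Consider the following conditions.
\begin{enumerate}[(A)]
\item For some unit square $s$ which is not a fork, $\D\sm s$ has at least three components.
\item For some domino $d$ contained in a face, every component of $\D\sm d$ that meets a face containing $d$ has fewer than $n$ squares.
\item There are a face $g$, distinct dominoes $d_1,d_2\subset g$ and a partition $\D\sm g=A_1\sqcup A_2$ with $|A_1|=|A_2|$, such that all neighbors of squares of $A_i$ lie in $A_i\cup d_i$, for $i=1,2$.
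\item $\D$ is congruent to the hexomino $([0,4]\times[0,1])\cup([1,2]\times[1,2])\cup([2,3]\times[-1,0])$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $\D$ be a nontrivial balanced quadriculated disk with $\varphi$ forks.
If one of \textup{(A)--(D)} holds then $\D$ is strongly irregular.
Otherwise,
\[
G_\D^+\cong\begin{cases}\Z^{\varphi+1}&\text{if $\D$ contains a face,}\\ \Z^2&\text{if $\D$ contains no face; in this case $\varphi=2$.}\end{cases}
\]
In particular, $\D$ is regular if and only if $\D\sm s$ has at most two components for every unit square $s$, and neither \textup{(B)} nor \textup{(C)} holds.
\end{theorem}

A regular disk can therefore be quite thin.
For instance, $[0,3]^2\sm[2,3]^2$ satisfies (C), but it becomes regular when the domino $[0,1]\times[-2,0]$ is attached.
For a class of disks which includes all hamiltonian ones, a bottleneck matters only if it cuts the disk exactly in half.

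\begin{corollary}\label{cor:half}
Suppose that no unit square disconnects $\D$.
Then $\D$ is irregular if and only if either some domino leaves two components of equal size when removed, or some face leaves two components of equal size, each adjacent to exactly two squares of that face.
\end{corollary}

Let $\mathbf T_1,\mathbf T_2$ be independent uniformly random tilings of $\R_N$.
Saldanha~\cite{Sal21} proved that
\[
\lim_{N\to\infty}\mathbb P\bigl(\mathbf T_1\approx\mathbf T_2\mid\twist(\mathbf T_1)=\twist(\mathbf T_2)\bigr)=\frac1{|\ker(\twist\colon G_\D^+\to\Z)|},
\]
and observed in~\cite{Sal22} that no disk with a nontrivial finite kernel was known.
There is none.

\begin{corollary}\label{cor:law}
The limit above is $1$ if $\D$ is regular and $0$ otherwise.
\end{corollary}

The main new content of Theorem~\ref{thm:main} is that the list (A)--(D) is complete.
Strong irregularity under (A) is a theorem of~\cite{Mar23}.
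Obstructions of the types (B) and (C) also go back to that paper and to the thin rectangles of~\cite{Sal22}; we include a proof for the exact form that we need.
The case without faces recovers the groups $\Z^2$ found in~\cite{Mar23}.

Our method is to read a tiling as a motion of $n$ particles on $\D$, as in the transfer matrix approach to planar dimers~\cite{Lie67}.
This replaces the domino complex of~\cite{Sal22} by the discrete configuration space of Abrams~\cite{Abr00}, with extra cells at the faces.
In place of a hamiltonian cycle we use a set of eight squares at the center of the disk.
We show that the motions inside this set form a cyclic group, and then enlarge the set step by step.
No computer calculation is used, and neither is the regularity of any particular disk.

Section~\ref{sec:definitions} introduces the particle model.
In Section~\ref{sec:bottlenecks} we treat (A)--(C) and locate the eight squares, which are studied in Section~\ref{sec:fan}.
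The theorems and their corollaries are proved in Section~\ref{sec:regularity}.

\section{Definitions}\label{sec:definitions}

This section collects some planar topology and translates tilings into motions of particles.
We need only the following property of the twist.

\begin{fact}[\cite{Sal22}]\label{fact:twist}
For a nontrivial balanced disk $\D$, the twist is a surjective homomorphism $G_\D^+\to\Z$, and $\D$ is regular if and only if it is an isomorphism.
Hence $\D$ is regular if and only if $G_\D^+\cong\Z$.
\end{fact}

We identify $\D$ with the plane graph whose vertices are the centers of its unit squares and whose edges are its dominoes.
For a subgraph $Y$, we denote by $|Y|$ its number of vertices and by $Y\sm Z$ the graph obtained by deleting the vertices of $Z$.
A face is a $4$-cycle, and it bounds a unit \emph{cell} of the plane.
A \emph{patch} is a subgraph, not necessarily induced, which is a union of faces whose cells form a closed topological disk.
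A \emph{block} is a maximal $2$-connected subgraph with at least three vertices.
The \emph{ring} of a domino or a face is the cycle formed by the ten or twelve squares of the plane that surround it.

\begin{lemma}\label{lem:planar}
\begin{enumerate}[\upshape(a)]
\item Every block of $\D$ is a patch. In particular, an edge lying in no face is a bridge.
\item If $F\subset\D$ is a domino or a face then each component of $\D\sm F$ meets the ring of $F$ in a set of consecutive squares.
\item A patch remains connected after deleting a boundary vertex, or both ends of a boundary edge.
\item If $Y\subsetneq Y'$ are patches then some face $g$ of $Y'$ meets $Y$ in a path with one, two or three edges. In particular, $Y\cup g$ is a patch.
\end{enumerate}
\end{lemma}

\begin{proof}
A simple closed curve in the disk $\D$ encloses only points of $\D$.
A block is bounded by a cycle and, by maximality, contains everything inside that cycle.
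This gives (a).

If (b) fails, take a shortest path in $\D\sm F$ joining two different maximal arcs of the part of the ring that lies in $\D$.
Except for its ends $p$ and $q$, it runs outside the ring.
Close it up inside the ring by a curve in $p\cup F\cup q$.
The resulting curve encloses one of the two arcs of the ring between $p$ and $q$.
Both arcs contain a square not in $\D$, a contradiction.

In (c), what remains of the boundary cycle is connected.
Each interior vertex is joined to the boundary by four straight paths, and at most two of them end at deleted vertices.

For (d), view patches as unions of cells.
The hull of such a union is obtained by filling its holes.
Among the cells $g$ of $Y'$ which are not in $Y$ and share an edge with $Y$, choose one for which the hull of $Y\cup g$ is smallest.
Suppose that $Y\cup g$ has a hole.
The hole lies in $Y'$ and contains a cell $g'$ sharing an edge with $Y$.
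Since $Y$ has no holes, $g$ has an edge on the outer boundary of $Y\cup g$.
So the hull of $Y\cup g'$ is contained in that of $Y\cup g$ and omits the interior of $g$, a contradiction.
Thus $Y\cup g$ has no hole, and $g\cap Y$ is connected.
It is not the whole boundary of $g$, since $Y$ has no holes.
\end{proof}

Part (b) has a consequence that we use several times.
If a component of $\D\sm g$ is adjacent to two opposite squares of a face $g$, then it contains the five squares of the ring that touch one of the other two squares of $g$.

A \emph{configuration} is a set $c$ of $n$ squares of $\D$, which are said to be \emph{occupied} by particles.
If $u$ is occupied and its neighbor $v$ is empty, the \emph{hop} $[uv]$ moves the particle from $u$ to $v$; its inverse is $[vu]$.
We use the same symbol whatever the positions of the other particles, and we compose from left to right.
Let $\X$ be the $2$-complex whose vertices are the configurations, whose edges are the hops, and whose $2$-cells impose the following relations wherever they make sense:
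\begin{align}
[uv][u'v']&=[u'v'][uv]&&\text{for disjoint dominoes $uv$ and $u'v'$},\tag{R1}\label{R1}\\
[s_1s_2][s_3s_4]&=[s_1s_4][s_3s_2]&&\text{for a face $(s_1,s_2,s_3,s_4)$, in cyclic order}.\tag{R2}\label{R2}
\end{align}
Equalities between paths are understood up to homotopy in $\X$.
Exchanging occupied and empty squares gives an automorphism of $\X$, which we call \emph{complementation}.
Let $W$ be the configuration formed by the white squares.

\begin{prop}\label{prop:model}
The group $G_\D^+$ is isomorphic to $\pi_1(\X,W)$.
\end{prop}

\begin{proof}
For $N$ even, a \emph{schedule} is a sequence $M_1,\dots,M_N$ of sets of pairwise disjoint hops, which can be performed in this order and lead from $W$ to $W$.
We require the hops of $M_j$ to go from white to black if $j$ is odd, and from black to white if $j$ is even.

Given a tiling of $\R_N$, let $p_j$ be the set of squares crossed at height $j$ by vertical dominoes.
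Put $c_j=p_j\mathbin\triangle W$ for $j$ even and $c_j=p_j\mathbin\triangle(\D\sm W)$ for $j$ odd.
The disk is the disjoint union of $p_{j-1}$, $p_j$ and the horizontal dominoes of the $j$-th floor.
Hence $c_j$ is obtained from $c_{j-1}$ by one hop along each of these dominoes, in the required direction.
Conversely, the same formulas turn a schedule into a tiling.
So tilings correspond bijectively to schedules, and adding vertical floors corresponds to appending empty sets.

A flip inside a floor is an application of \eqref{R2} inside some $M_j$.
Any other flip inserts or deletes a hop in $M_j$ together with its inverse in $M_{j+1}$, and every such change of a schedule is a flip.
Therefore, performing the hops of a schedule defines a homomorphism $G_\D^+\to\pi_1(\X,W)$.
We construct its inverse.

Suppose that $h\in M_j$ is disjoint from all hops of $M_{j+1}\cup M_{j+2}$.
Then two flips \emph{delay} $h$ to $M_{j+2}$: insert $h^{-1},h$ at times $j+1,j+2$, and delete $h,h^{-1}$ at times $j,j+1$.
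Now let $w=h_1\cdots h_m$ be a closed edge path at $W$.
Choose times $j_1\le\dots\le j_m$ which make it a schedule; any strictly increasing times of the right parities will do.
After appending empty sets, we can delay $h_m$, then $h_{m-1}$, and so on, to any sufficiently late strictly increasing times of these parities.
So the $\sim$-class $T(w)$ of the resulting tiling does not depend on the times.

It remains to see that $T(w)$ depends only on the homotopy class of $w$.
A subword $hh^{-1}$ can be given consecutive times, and is then deleted by a flip.
Relation \eqref{R1} is realized by delaying one hop past the other.
The two hops on one side of \eqref{R2} can be given the same time, and then \eqref{R2} is a flip.
\end{proof}

The next homomorphism is modeled on the formula for the twist in~\cite{MS18}.
We shall not need to compare the two.

\begin{lemma}\label{lem:tau}
There is an additive, integer-valued function $\tau$ on loops of $\X$ which is invariant under free homotopy and complementation, and which has the following property.
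If a face contains exactly one particle, then moving it once counterclockwise around the face gives a loop with $\tau=1$.
\end{lemma}

\begin{proof}
Let $\chi(s)$ be $\frac12$ if $s$ is occupied and $-\frac12$ otherwise.
Set $\tau=0$ on hops within a row.
If $v$ is the northern neighbor of $u$, set
\[
\tau([uv])=-\tau([vu])=\sum_{s\text{ east of }u}\chi(s)-\sum_{s\text{ west of }v}\chi(s),
\]
where the sums run over squares of $\D$ in the row of $u$ and in the row of $v$, respectively.
Extend $\tau$ additively to paths.
Complementation reverses each hop and changes the sign of $\chi$, so it preserves $\tau$.

We check \eqref{R1}.
A hop within a row, disjoint from $uv$, changes neither sum.
Consider two disjoint northward hops.
If they start in the same row, each lowers the value of the other by $1$.
If one starts in the row where the other ends, and to its west, each raises the value of the other by $1$.
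Otherwise they do not affect each other.

In a face with southeast square $s$ and northwest square $s'$, the northward hops along the western and eastern sides have values $\kappa+\chi(s)$ and $\kappa-\chi(s')$, where $\kappa$ depends only on the particles outside the face.
It follows that both sides of \eqref{R2} have value $0$.
It also follows that the loop in the statement has value $(\kappa+\frac12)-(\kappa-\frac12)=1$.

Finally, number the squares row by row, from south to north and from west to east.
For a hop from square $i$ to square $j$ we have $2\tau\equiv j-i-1\pmod2$.
In a loop the displacements $j-i$ add up to zero.
The number of hops is even, since each hop changes the number of occupied white squares by one.
So $\tau$ is an integer on loops.
\end{proof}

Let $Y$ be a subgraph of $\D$ and $c$ a configuration.
The \emph{level} of $c$ in $Y$ is $|c\cap Y|$.
Let $\X(Y,c)$ be the subcomplex formed by the configurations that agree with $c$ outside $Y$, and by the hops and $2$-cells that use only edges of $Y$.
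Let $H(Y,c)$ be the image of $\pi_1(\X(Y,c),c)$ in $\pi_1(\X,c)$.
If $\gamma$ is a path from $c$ to $c'$ whose hops avoid $Y$, then $\gamma$ commutes with hops in $Y$, so that
\begin{equation}\label{eq:transport}
H(Y,c)=\gamma\,H(Y,c')\,\gamma^{-1}.
\end{equation}

We call $(Y,c)$ \emph{tame} if $\tau$ is injective on $H(Y,c)$.
In this case an element of $H(Y,c)$ with $\tau=1$, if there is one, is unique and generates $H(Y,c)$; we denote it by $z(Y,c)$.
We say that $Y$ is \emph{tame at level $k$} if $(Y,c)$ is tame for every $c$ of level $k$, and that $Y$ is \emph{tame} if this holds for every $k$.
By complementation, tameness at levels $k$ and $|Y|-k$ are equivalent.

Since $H(Y,c)$ is a subgroup of $\pi_1(\X,c)$, the particles outside $Y$ can be used to prove relations in it.
A component of $\D\sm Y$ is \emph{loaded} if it contains a particle.
A vertex of $Y$ adjacent to a loaded component is an \emph{entrance}.

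\begin{lemma}\label{lem:basic}
Let $Y$ be a connected subgraph and let $c$ have level $k$.
\begin{enumerate}[\upshape(a)]
\item $\X(Y,c)$ is connected. If $Y$ is a path then $\X(Y,c)$ is simply connected.
\item If $Y$ contains a face, $|Y|\ge5$ and $0<k<|Y|$, then $H(Y,c)$ has an element with $\tau=1$.
\item If $u$ is an empty entrance and $Y$ is tame at level $k+1$, then $(Y\sm u,c)$ is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) To reach a prescribed configuration, give a leaf of a spanning tree its prescribed state by moving to it the nearest particle or empty place, and use induction.
If $Y$ is a path, let the height of a configuration be the sum of the positions of its particles along $Y$.
Two distinct hops that lower the height of the same configuration are disjoint.
So a highest point of a loop can be removed by cancellation or lowered by \eqref{R1}.
Repeating this contracts the loop.

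(b) The particles in $Y$ can be arranged so that a given face contains one or three of them.
Apply Lemma~\ref{lem:tau}, after complementation in the second case.

(c) Bring a particle to $u$ from a loaded component and apply \eqref{eq:transport} to $Y\sm u$.
\end{proof}

By (a), the complex $\X$ is connected.
Also, when proving that $(Y,c)$ is tame for a connected $Y$, we may freely rearrange the particles within $Y$ and within each component of $\D\sm Y$.

\section{Bottlenecks and central faces}\label{sec:bottlenecks}

We first show that each of (A), (B) and (C) implies strong irregularity.
We then describe the disks for which (B) and (C) fail.
The hypothesis of the following fact is a restatement of (A).

\begin{fact}[Theorem 3 of~\cite{Mar23}]\label{fact:A}
If $\D\sm s$ has at least three components for some unit square $s$, and each of them has at most $|\D|-4$ squares, then $\D$ is strongly irregular.
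\end{fact}

\begin{lemma}\label{lem:BC}
If \textup{(B)} or \textup{(C)} holds then $\D$ is strongly irregular.
\end{lemma}

\begin{proof}
We label some hops by elements of $F_2=\langle a,b\rangle$.
Inverse hops receive inverse labels, and all other hops receive the label $1$.
If the labels respect \eqref{R1} and \eqref{R2}, they define a homomorphism $\pi_1(\X)\to F_2$.
It then suffices to find loops with labels $a^{\pm1}$ and $b^{\pm1}$.
Indeed, the image then contains conjugates of $a$ and $b$, so it is a noncyclic free group and maps onto $F_2$.

Assume (B), with $d=uv$.
Let $g\supset d$ be a face and let $A_1$ be the component of $\D\sm d$ containing $g\sm d$.
Let $A_2$ be the other component that meets a face containing $d$, or the empty set if there is none.
Since $|A_1|,|A_2|\le n-1$, we can split $\D\sm d$ into sets $\omega_1\supset A_1$ and $\omega_2\supset A_2$ of $n-1$ squares each.
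Label $[uv]$ by $a$ when every component $A$ of $\D\sm d$ contains $|A\cap\omega_1|$ particles, and by $b$ when every such $A$ contains $|A\cap\omega_2|$ particles.
Hops disjoint from $d$ preserve these numbers, so \eqref{R1} is respected.
When a hop along $d$ occurs in \eqref{R2}, one of $A_1,A_2$ is neither full nor empty, so the label is $1$.
Starting from $\omega_1\cup\{u\}$, move the empty place of $g$ once around $g$.
This loop has label $a^{\pm1}$, and its complement has label $b^{\pm1}$.

Assume (C), so that $|A_1|=|A_2|=n-2$.
If $n=3$ then $A_1$ and $A_2$ are nonadjacent single squares of opposite colors, and their neighbors in $g$ form a domino satisfying (B).
So let $n\ge4$, and orient the cycle $g$.
Label the forward hop along $d_1$ by $a$ if $A_1$ is full and by $b$ if $A_1$ is empty.
Label the forward hop along $d_2$ by $a^{-1}$ if $A_2$ is empty and by $b^{-1}$ if $A_2$ is full.

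When $g$ contains two particles, $A_1\cup A_2$ contains $n-2$, so the two labels are mutually inverse.
Moreover, hops disjoint from $d_i$ preserve the number of particles in $A_i$.
These two remarks give \eqref{R1}.
The boundary of a cell \eqref{R2} at $g$ can be read so as to cross each edge of $g$ once, forwards, so its label is $1$.
If $g'\ne g$ is a face containing $d_i$ then $g'\sm d_i\subset A_i$, so all labels in a cell \eqref{R2} at $g'$ are $1$.
Finally, fill $A_1$, put one particle in $A_2$, and move the last particle around $g$.
Since $|A_2|\ge2$, this loop has label $a^{\pm1}$, and its complement has label $b^{\pm1}$.
\end{proof}

A face $f$ is \emph{central} if, for every domino $d$ contained in any face of $\D$, the component of $\D\sm d$ that contains $f\sm d$ has at least $n$ squares.
Equivalently, for every such $d$,
\begin{equation}\label{eq:central}
\text{the components of $\D\sm d$ disjoint from $f$ have at most $n-2$ squares in total.}
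\end{equation}

\begin{lemma}\label{lem:central}
If $\D$ contains a face and \textup{(B)} fails, then $\D$ has a central face and exactly one block.
\end{lemma}

\begin{proof}
For each domino $d$ contained in a face, $\D\sm d$ has a unique component $L(d)$ with at least $n$ squares, and $L(d)$ meets a face containing $d$.
Choose $d_0$ with $|L(d_0)|$ minimal, and a face $f\supset d_0$ that meets $L(d_0)$.
Suppose that some $L(d)$ is disjoint from $f$.
Then it is a connected subset of $\D\sm d_0$ with at least $n$ squares.
Hence $L(d)\subset L(d_0)\sm f$, contrary to minimality.
So $f$ is central.

Let $\B$ be the block containing $f$, and suppose that $\B'$ is another block.
Some vertex $v$ of $\B'$ lies on every path from $\B'$ to $\B$.
Let $d$ be an edge of $\B'$ at $v$.
It lies in a face, and all faces containing it lie in $\B'$.
Thus $L(d)$ is connected, meets $\B'$ and $f$, and avoids $v$, which is impossible.
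\end{proof}

Consider the following arrangement of squares, up to rotations and reflections:
\[
\begin{array}{|c|c|c|}
\hline
r_1&r_0&r_7\\ \hline
r_2&o&r_6\\ \hline
r_3&r_4&r_5\\ \hline
q&\multicolumn{2}{c}{}\\ \cline{1-1}
\end{array}
\]
The \emph{fan} $\Lambda$ is the patch on the eight squares $o,r_0,\dots,r_6$.
It has three faces, whose only common vertex is $o$.
All neighbors of $o$ are in $\Lambda$.
Hence, \emph{a vertex with a neighbor outside $\Lambda$ is avoided by some face of $\Lambda$}.
We use this without mention when applying Lemma~\ref{lem:basic}(b).

\begin{lemma}\label{lem:findfan}
Suppose that $f$ is a central face and \textup{(C)} fails.
Then $\D$ contains a fan $\Lambda$ with $f=(o,r_2,r_3,r_4)$ such that one of the following holds.
\begin{enumerate}[\upshape(I)]
\item The square $r_7$ is in $\D$.
\item The square $q$ is in $\D$, and at every level $k\le3$ the set of entrances of $\Lambda$ is contained neither in $\{r_0,r_1,r_2\}$ nor in $\{r_4,r_5,r_6\}$.
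\end{enumerate}
\end{lemma}

\begin{proof}
If a square of $f$ is the center of a $3\times3$ square contained in $\D$, we obtain (I).
Suppose not.
By Lemma~\ref{lem:planar}(b), each component of $\D\sm f$ is adjacent either to just one square of $f$, or to just the two squares of a domino $d\subset f$.
In the second case it contains the domino parallel and adjacent to $d$, and we call it a branch at $d$.

For a domino $d\subset f$, let $A_d$ be the union of the components of $\D\sm f$ whose neighbors in $f$ all lie in $d$.
By \eqref{eq:central}, $|A_d|\le n-2$.
If $A_d\cup A_{d'}=\D\sm f$ for distinct $d,d'$, then the two sets are disjoint and have $n-2$ squares each, so (C) holds.
Thus no two of these sets cover $\D\sm f$.
Applying this to a pair of opposite sides of $f$, we find a branch at one of the other two sides.
Hence there are branches at two consecutive sides, which we name $or_2$ and $or_4$.
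This gives the fan.
Since $A_{or_2}\cup A_{or_4}\neq\D\sm f$, the square $r_3$ has a neighbor outside $f$.
After a reflection of the picture, that neighbor is $q$.

If all entrances lie in $\{r_0,r_1,r_2\}$ then the loaded components of $\D\sm\Lambda$ lie in $A_{or_2}\sm\{r_0,r_1\}$.
This set has at most $n-4$ squares, so it cannot hold $n-k\ge n-3$ particles.
The same argument applies to $\{r_4,r_5,r_6\}$.
\end{proof}

\section{The fan}\label{sec:fan}

Let $\Lambda$ be as in Lemma~\ref{lem:findfan}.
In this section we prove that $\Lambda$ is tame at levels $2,\dots,6$.
We start by finding generators.

Fix a level $k\in\{2,3,4\}$ and the positions of the particles outside $\Lambda$.
Call the path $r_0,\dots,r_6$ the \emph{rim}.
By Lemma~\ref{lem:basic}(a), the configurations with $o$ occupied, joined by hops along the rim, form a simply connected subcomplex.
So do those with $o$ empty.
We treat each of these two subcomplexes as a point; in other words, we omit hops along the rim from the notation.

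Consider a hop $[o\,r_{2j}]$ performed with $i$ particles on $r_0,\dots,r_{2j-1}$, and call $m=j-i$ its \emph{index}.
By \eqref{R1}, two hops with the same pair $(j,i)$ are equal.
The pair occurs if and only if $0\le i\le2j$ and $0\le k-1-i\le6-2j$, that is,
\[
|m|\le j\le3-|4-k-m|.
\]
For fixed $m$, the possible values of $j$ are therefore consecutive.
If $(j,i)$ and $(j+1,i+1)$ both occur, we can place $i$ particles before $r_{2j}$, one on $o$, one on $r_{2j+1}$, and the rest after $r_{2j+2}$.
Then \eqref{R2} reads $[o\,r_{2j}][r_{2j+1}r_{2j+2}]=[o\,r_{2j+2}][r_{2j+1}r_{2j}]$, and identifies the two hops.
Thus all hops of index $m$ represent the same path $y_m$.

Put $\sigma_m=y_my_{m+1}^{-1}$.
If $o$ is occupied in $c$, the group $H(\Lambda,c)$ is generated by
\[
\sigma_0,\sigma_1\quad(k=2),\qquad\quad\sigma_{-1},\sigma_0,\sigma_1\quad(k=3),\qquad\quad\sigma_{-1},\sigma_0\quad(k=4).
\]
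Each of these generators is represented by
\[
\rho=[o\,r_2][r_2r_3][r_3r_4][r_4o],
\]
performed with $1-m$ particles on $\{r_0,r_1\}$ and $k-2+m$ particles on $\{r_5,r_6\}$.
So $\tau$ takes the same value $\pm1$ on all of them, and \emph{$(\Lambda,c)$ is tame if and only if these generators are equal}.
The mirror symmetry $r_t\leftrightarrow r_{6-t}$ of the fan takes $y_m$ to $y_{4-k-m}$ and $\sigma_m$ to $\sigma_{3-k-m}^{-1}$.

\begin{lemma}\label{lem:fanentrance}
Suppose that $\Lambda$ is tame at level $k+1$, and that $r_t$ is an entrance for a configuration of level $k$.
\begin{enumerate}[\upshape(a)]
\item Let $k=3$. If $t\le2$ then $\sigma_0=\sigma_1$. If $t\ge4$ then $\sigma_{-1}=\sigma_0$.
\item Let $k=2$. If $t\notin\{2,4\}$ then $\sigma_0=\sigma_1$. If $t\in\{2,4\}$ then $\sigma_0$ and $\sigma_1$ commute.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry we may assume that $t\le3$.
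By Lemma~\ref{lem:basic}(c), two loops in $\Lambda\sm r_t$ with the same value of $\tau$ are equal, provided that they have the same base point and $r_t$ is empty there.
We exhibit such loops in each case.
Let $I$ be the path $r_3,\dots,r_6$.

(a) For $t=0$, occupy $o$ and two squares of $r_1,\dots,r_6$.
The hop $[o\,r_4]$ is available with $i=2,1,0$, which gives the loops $\sigma_0$ and $\sigma_1$.
For $t\in\{1,2\}$, occupy $o$ and two squares of $I$.
The hop $[o\,r_4]$ is available with $i=1,0$, which gives $\sigma_1$.
For the second loop, perform $[o\,r_0]$, then $[r_4o]$ with $r_3$ empty, then $[o\,r_4]$ with $r_3$ occupied, and finally $[r_0o]$, with hops along $I$ in between.
This loop is $y_0y_1^{-1}y_0y_0^{-1}=\sigma_0$.

(b) For $t\in\{0,1\}$, occupy $o$ and $r_{1-t}$.
The hops from $o$ to $r_2,r_4,r_6$ are $y_0,y_1,y_2$, and give the loops $\sigma_0$ and $\sigma_1$.
For $t=3$, occupy $r_0$ and $r_6$.
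Moving each particle around its face gives $y_1^{-1}y_0=y_2^{-1}y_1$, and conjugating by $y_1$ gives $\sigma_0=\sigma_1$.
For $t=2$, occupy $o$ and one square of $I$.
The hop $[o\,r_4]$ with $i=1,0$ gives $\sigma_1$.
For the second loop, perform $[o\,r_0]$, move the other particle around the face $(r_6,o,r_4,r_5)$, and perform $[r_0o]$.
This loop is $y_0y_2^{-1}y_1y_0^{-1}=\sigma_0\sigma_1\sigma_0^{-1}$.
\end{proof}

\begin{lemma}\label{lem:fan}
The fan $\Lambda$ is tame at levels $2,\dots,6$.
\end{lemma}

\begin{proof}
By complementation it suffices to treat the levels $4$, $3$ and $2$.

\emph{Case \textup{(I)}.}
Consider first a configuration of level $k$ with $r_7$ empty.
Rearrange the $k$ particles so that they occupy $o$, $r_7$ and $k-2$ of the squares $r_1,r_5$.
Each of the hops $h=[r_7r_6]$ and $h'=[r_7r_0]$ leads back to level $k$.
Relation \eqref{R2} at the face $(o,r_6,r_7,r_0)$ gives $hy_0=h'y_{4-k}$.
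Both hops commute with $\rho$.
Hence $h^{-1}\rho h=\sigma_m$ and $h'^{-1}\rho h'=\sigma_{m-1}$, where $m=0$ if $r_1$ is occupied and $m=1$ otherwise.
Therefore
\begin{equation}\label{eq:wheel}
\sigma_m=w\,\sigma_{m-1}\,w^{-1},\qquad w=y_0y_{4-k}^{-1}.
\end{equation}

For $k=4$ we have $m=0$ and $w=1$, so $\sigma_0=\sigma_{-1}$.
Complementation covers the configurations of level $4$ with $r_7$ occupied.

For $k=3$ with $r_7$ empty, both values of $m$ are possible and $w=\sigma_0$.
So \eqref{eq:wheel} gives $\sigma_{-1}=\sigma_0=\sigma_1$.
If $r_7$ is occupied then $r_0$ and $r_6$ are entrances, and Lemma~\ref{lem:fanentrance}(a) gives the same conclusion.

For $k=2$ with $r_7$ empty, \eqref{eq:wheel} holds with $m=1$ and $w=\sigma_0\sigma_1$.
There is an entrance, since $n>2$.
Thus $\sigma_0$ and $\sigma_1$ commute by Lemma~\ref{lem:fanentrance}(b), and so they are equal.
If $r_7$ is occupied then $r_0$ is an entrance, and that lemma applies directly.

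\emph{Case \textup{(II)}.}
We claim that $(\Lambda,c)$ is tame if $c$ has level $3$ and $r_3$ is an entrance.
Occupy $o,r_0,r_1$ and consider the loops
\[
\lambda=[o\,r_2][r_0o][r_1r_0][r_2r_1],\qquad\mu=[o\,r_4][r_4r_5][r_5r_6][r_6o].
\]
They represent $\sigma_{-1}$ and $\sigma_0$, and they commute with a path that brings an outside particle to $r_3$.
Once $r_3$ is occupied, both loops represent the element $\sigma_{-1}$ of level $4$.
Hence $\sigma_{-1}=\sigma_0$ at level $3$.
The mirror argument gives $\sigma_0=\sigma_1$, which proves the claim.

At level $4$, complementation allows us to assume that $q$ is empty.
Let $c$ occupy $o,r_0,r_1,r_3$.
The hop $[r_3q]$ leads to a configuration as in the claim, so $(\Lambda\sm r_3,c)$ is tame by \eqref{eq:transport}.
The group $H(\Lambda\sm r_3,c)$ contains $\lambda=\sigma_{-1}$.
The path
\[
[o\,r_6][r_6r_5][r_0o][r_1r_0][o\,r_6][r_0o]=y_0y_0^{-1}y_0y_0^{-1}=1
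\]
avoids $r_3$ and leads to the mirror image of $c$ in $\Lambda$.
There the mirror image of $\lambda$ represents $\sigma_0^{-1}$.
So $H(\Lambda\sm r_3,c)$ also contains $\sigma_0$, and $\sigma_{-1}=\sigma_0$.

At level $3$, by the claim, we may assume that $r_3$ is not an entrance.
Then (II) provides entrances in both $\{r_0,r_1,r_2\}$ and $\{r_4,r_5,r_6\}$, and Lemma~\ref{lem:fanentrance}(a) applies.

At level $2$, (II) provides an entrance among $r_3,\dots,r_6$.
If $r_4$ is an entrance then so is $r_3$, because the neighbor of $r_4$ outside $\Lambda$ is adjacent to $q$.
So there is an entrance other than $r_2$ and $r_4$, and Lemma~\ref{lem:fanentrance}(b) applies.
\end{proof}

\section{Regularity of disks}\label{sec:regularity}

We now extend tameness from the fan to the rest of the disk.
Up to and including Proposition~\ref{prop:block}, we assume that $\D$ contains a face and that (B) and (C) fail.
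We keep the central face $f$, the fan $\Lambda$ and the unique block $\B$.
The first two lemmas allow us to add a vertex or an edge to a tame subgraph.

\begin{lemma}\label{lem:leaf}
Let $Z\supset\Lambda$ be a connected tame subgraph.
Let $Y$ be obtained from $Z$ by adding a new vertex $v$ and one edge $uv$, where $Z\sm u$ is connected.
Then $Y$ is tame.
\end{lemma}

\begin{proof}
We may assume that $Y$ is neither empty nor full, and that the hop $h=[vu]$ leads from $c$ to a configuration $c'$.
Since $Z\sm u$ is connected, \eqref{R1} expresses every other hop $[vu]$ of $\X(Y,c)$ in terms of $h$ and hops in $Z\sm u$.
Hence $H(Y,c)$ is generated by $H(Z,c)$ and $hH(Z,c')h^{-1}$, and $\tau$ is injective on each of these groups.
If $Z\sm u$ is empty, the first group is trivial.
If $Z\sm u$ is full, the second is trivial.
Otherwise $H(Z\sm u,c)$ has an element with $\tau=1$.
By \eqref{eq:transport} this element lies in both groups, so it generates both.
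\end{proof}

\begin{lemma}\label{lem:edge}
Let $Z$ be obtained from a patch $Y$ by deleting a boundary edge $uv$ and keeping its ends.
If $c$ has level $k$ with $2\le k\le|Y|-2$, then $H(Y,c)=H(Z,c)$.
\end{lemma}

\begin{proof}
Let $(u,v,w,x)$ be the face of $Y$ containing $uv$.
Whenever $[uv]$ is performed, the connected graph $Y\sm\{u,v\}$ is neither empty nor full.
By hops in this graph, which commute with $[uv]$, we can make $w$ occupied and $x$ empty.
Then $[uv]=[ux][wv][xw]$ by \eqref{R2}.
\end{proof}

These lemmas leave out the case of a single particle in a patch, which requires centrality once more.
We call two entrances $u_1,u_2$ of $Y$ \emph{independent} if they are distinct and nonadjacent, and hops outside $Y$ can bring two particles to distinct squares $u_1',u_2'\notin Y$ with $u_i'$ adjacent to $u_i$.

\begin{lemma}\label{lem:one}
Let $Y\supset\Lambda$ be a patch which is tame at levels $2$ and $3$, and let $c$ have level~$1$.
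\begin{enumerate}[\upshape(a)]
\item If there are two independent entrances then $(Y,c)$ is tame.
\item Otherwise, for every face $g$ of $Y$ there is an entrance not in $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Assume that $u_1'$ and $u_2'$ are occupied, and put $h_i=[u_i'u_i]$.
Let $c_x$ be the configuration in which the particle of $Y$ is at $x$.
We write $z$ for $z(Y,c')$, at whichever configuration $c'$ of level $2$ or $3$ has been reached.
If $h_i$ leads from level $2$ to level $3$ then $z=h_izh_i^{-1}$.
Indeed, by Lemmas~\ref{lem:planar}(c) and~\ref{lem:basic}(b), $z$ is represented by a loop in $Y\sm u_i$.

For $x\in Y$, choose $i$ with $x\ne u_i$ and define $z_x=h_izh_i^{-1}\in\pi_1(\X,c_x)$.
If both choices of $i$ are possible, both give $h_1h_2z(h_1h_2)^{-1}$.
Every edge $xx'$ of $Y$ avoids $u_1$ or $u_2$, and therefore $z_x=[xx']\,z_{x'}\,[xx']^{-1}$.
The fundamental group of the graph $Y$ is generated by conjugates of its faces.
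So it suffices to show that, for each face $g$, the loop around $g$ based at some $x\in g$ is a power of $z_x$.

If $g$ avoids $u_i$ then this loop commutes with $h_i$, and the assertion follows from tameness at level $2$.
Otherwise $g=(x,u_1,x',u_2)$.
When $u_2$ is occupied, \eqref{R2} gives $[xu_1][u_1x']=[u_2x'][xu_2]$, and the right side commutes with $h_1$.
Hence
\[
[xu_1][u_1x']\,h_2h_1=h_2\,[xu_1][u_1x']\,h_1=h_2h_1\,[u_2x'][xu_2].
\]
The same holds with the indices exchanged.
Thus $h_1h_2$ conjugates the loop around $g$ to a loop in $g$ at level $3$, which is a power of $z$.

(b) Suppose that all entrances lie in $g=(s_1,s_2,s_3,s_4)$.
The loaded components of $\D\sm Y$ are then components of $\D\sm g$.
They are disjoint from $f$ and hold $n-1$ particles.
By \eqref{eq:central}, the entrances do not all lie in one domino of $g$, so we may assume that $s_1$ and $s_3$ are entrances.
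They are not independent, and they have no common neighbor outside $g$.
Therefore only one loaded component $U$ is adjacent to $s_1$ or $s_3$, and $U$ holds just one particle.

By Lemma~\ref{lem:planar}(b), we may assume that $U$ contains the five squares of the ring of $g$ that touch $s_2$.
The other loaded components are then adjacent only to $s_4$, and their union $U'$ has at least $n-2$ squares.
Some other face $g'$ of $Y$ shares a domino $d$ with $g$.
As $g'$ is disjoint from $U$, we have $s_2\notin d$; say $d=s_4s_1$.
Let $A$ be the component of $\D\sm g$ containing $g'\sm d$.
It meets $Y$, so it is disjoint from $U\cup U'$.
Its arc in the ring lies between $U$ and the remaining outer neighbor of $s_4$, which belongs to $U'$.
So $A$ is adjacent to no square of $g\sm d$.

Thus $U'$ is a union of components of $\D\sm d$, and there are at least two other components, namely $A$ and the one containing $s_2$.
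These others have at most $n$ squares in total, so each has fewer than $n$.
One of them contains $f\sm d$, which contradicts centrality.
\end{proof}

\begin{prop}\label{prop:block}
The block $\B$ is tame.
\end{prop}

\begin{proof}
We first show that $\Lambda$ is tame.
By Lemma~\ref{lem:fan} and complementation, only level $1$ remains.
By Lemma~\ref{lem:one}(a), we may assume that there are no independent entrances.
With the particle at $o$, the group $H(\Lambda,c)$ is generated by the counterclockwise loops $\rho_1,\rho_3,\rho_5$ around the faces containing $r_1,r_3,r_5$, respectively.
By Lemma~\ref{lem:basic}(c), two of these loops are equal if some entrance avoids both faces.

By Lemma~\ref{lem:one}(b), some entrance $u$ is not in $f$.
By symmetry we may take $u\in\{r_0,r_1\}$, so that $\rho_3=\rho_5$.
By the same lemma, there is an entrance among $r_3,\dots,r_6$.
If $r_3$, $r_5$ or $r_6$ is an entrance, then $\rho_1$ equals $\rho_5$ or $\rho_3$, and we are done.
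Otherwise $r_4$ is an entrance, while $r_3$ and $r_5$ are not.
The edge leaving $\Lambda$ at $r_4$ then lies in no face, so it is a bridge.
Hence $r_4$ and $u$ are adjacent to different loaded components.
They are therefore independent, contrary to our assumption.

By Lemma~\ref{lem:planar}(d), it now suffices to prove that $Y=Y_0\cup g$ is tame when $Y_0\supset\Lambda$ is a tame patch and the face $g$ meets $Y_0$ in a path with one, two or three edges.
We obtain $Y$ from $Y_0$ by attaching a path with at most two edges at a boundary vertex, and then adding a boundary edge of $Y$.
By Lemmas~\ref{lem:leaf} and~\ref{lem:edge}, $Y$ is tame at levels $2,\dots,|Y|-2$.

Again only level $1$ remains.
Put the particle in $g\cap Y_0$.
By Lemma~\ref{lem:one}, we may assume that there is an entrance $u\notin g$; it is a boundary vertex of $Y_0$.
The groups $H(Y_0,c)$ and $H(Y\sm u,c)$ generate $H(Y,c)$, since the second contains the loop around $g$.
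The map $\tau$ is injective on the first by hypothesis, and on the second by Lemma~\ref{lem:basic}(c).
Both contain $H(Y_0\sm u,c)$, which has an element with $\tau=1$.
This element generates both groups, so $(Y,c)$ is tame.
\end{proof}

It remains to account for the forks.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Fact~\ref{fact:A} and Lemma~\ref{lem:BC}, we may assume that (A), (B) and (C) fail.
Let $u_1,\dots,u_\varphi$ be the forks, and let $v_i,v_i'$ be the two single squares cut off by $u_i$.
Put $Y=\D\sm\{v_1,\dots,v_\varphi\}$.
Let $K$ be the normal subgroup of $\pi_1(\X)$ generated by the loops in all the subcomplexes $\X(Y,c)$.
We determine $K$, and then the quotient.

Suppose that $\D$ contains a face.
Then $\D$ consists of $\B$ with trees attached.
Since (A) fails, $Y$ consists of $\B$ with paths attached at distinct vertices.
By Proposition~\ref{prop:block} and Lemma~\ref{lem:leaf}, $Y$ is tame.
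Since $\B\supset\Lambda$, we have $2n\ge2\varphi+8$.
Hence $Y$ is never empty or full, and $z(Y,c)$ is defined for every $c$.
The connected graph $Y\sm\{u_i,v_i'\}$ contains a face and omits only $\varphi+2<n$ squares of $\D$.
By Lemma~\ref{lem:basic}(b), $z(Y,c)$ is represented by a loop in this graph, and that loop commutes with hops along $u_iv_i$.
It follows that $z(Y,c)=h\,z(Y,c')\,h^{-1}$ for every hop $h$ from $c$ to $c'$, whether or not $h$ lies in $Y$.
So $K$ is generated by a central element with $\tau=1$, and
\[
\pi_1(\X)\cong\Z\times\bigl(\pi_1(\X)/K\bigr).
\]

Suppose that $\D$ contains no face.
Then $\D$ is a tree and $Y$ is a path, so $K$ is trivial by Lemma~\ref{lem:basic}(a).
Each $v_i'$ is an end of $Y$, and $\D$ is nontrivial, so $\varphi\in\{1,2\}$.
If $\varphi=1$ then the color of $v_1$ and $v_1'$ is in the majority, contrary to balance.
Thus $\varphi=2$.
Moreover, $n=3$ exactly when the two forks are adjacent, which is case (D).

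In every case $n\ge\varphi+1$, and $n\ge\varphi+2$ unless (D) holds.
To compute $\pi_1(\X)/K$, collapse each $\X(Y,c)$ to a point.
We obtain one vertex for each assignment of states, occupied or empty, to $v_1,\dots,v_\varphi$.
The remaining edges are the hops along the dominoes $u_iv_i$.
The graph $Y\sm u_i$ has two components, one of which is $v_i'$.
So the cells \eqref{R1} with one hop in $Y$ identify two hops $[u_iv_i]$ exactly when they agree on the states of $v_i'$ and of all $v_l$ with $l\neq i$.
The cells \eqref{R2} have been collapsed.
The remaining cells commute a hop along $u_iv_i$ with a hop along $u_jv_j$.
Their boundaries are determined by the states of $v_i'$, $v_j'$ and all $v_l$ with $l\ne i,j$.

Compare this with a product of $\varphi$ circles, in which the $i$-th circle has two vertices (the states of $v_i$) and two edges (the states of $v_i'$).
An edge of this torus prescribes the states of $\varphi$ squares outside one domino, where $n-1$ squares are occupied and $n-1$ are empty.
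Since $\varphi\le n-1$, every edge occurs.
Likewise, every $2$-cell occurs if $\varphi\le n-2$.
Hence $\pi_1(\X)/K\cong\Z^\varphi$ unless (D) holds.
In case (D), a $2$-cell occurs only when exactly one of $v_1',v_2'$ is occupied.
We then have a two-dimensional torus with two of its four $2$-cells removed, whose fundamental group is free of rank three.

Proposition~\ref{prop:model} now gives the assertions about $G_\D^+$.
In particular, $G_\D^+\cong\Z$ exactly when (A), (B) and (C) fail and there are no forks.
The criterion for regularity follows from Fact~\ref{fact:twist}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
If $\D\sm s$ has at least three components then any domino containing $s$ disconnects $\D$.
The domino $d$ in (B) disconnects $\D$, and so does the domino $d_1$ in (C).
Thus $\D$ is regular by Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:half} and~\ref{cor:law}]
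Suppose that no square disconnects $\D$, and let $d$ be a domino.
Each component of $\D\sm d$ is adjacent to both squares of $d$.
By Lemma~\ref{lem:planar}(b), it contains one of the two dominoes that complete $d$ to a $2\times2$ square.
So (B) says that some $\D\sm d$ has two components of equal size.
For the same reason, each $A_i$ in (C) is connected, and its neighbors in $g$ are exactly the squares of $d_i$.
Conversely, by Lemma~\ref{lem:planar}(b), if a component of $\D\sm g$ is adjacent to exactly two squares of $g$ then these form a domino, and different components give different dominoes.
This proves Corollary~\ref{cor:half}.

If $\D$ is irregular then $G_\D^+$ maps onto $\Z^2$, by Theorem~\ref{thm:main}.
The kernel of the twist is therefore infinite, which proves Corollary~\ref{cor:law}.
\end{proof}

\end{document}
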